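\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,url}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}\let\mathcal\mathscr

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\shd}{\mathcal{D}}
\newcommand{\shs}{\mathcal{S}}
\newcommand{\shu}{\mathcal{U}}
\newcommand{\shv}{\mathcal{V}}
\newcommand{\MB}{M_{\mathrm{B}}}
\newcommand{\MDol}{M_{\mathrm{Dol}}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\let\ov\overline
\let\wt\widetilde
\let\epsilon\varepsilon
\let\setminus\smallsetminus
\let\leq\leqslant
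\let\geq\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{properties}[theorem]{Properties}

\begin{document}
\title[The Zariski closure of a twistor de Rham complex]{On the Zariski closure of the de~Rham complex of a twistor $\mathcal{D}$-module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a smooth quasi-projective variety $X$, the de~Rham complex of the twistor $\mathcal{D}$-module attached to a semisimple local system is a family of local systems parametrized by $\mathbb{C}^*$. We prove that every irreducible component of the character variety of $X$, in any rank, is the Zariski closure of a single such family, and that a generic point of the component provides one. The proof rests on a lower bound for the transcendence degree of the monodromy of a flat $z$-connection in terms of the periods of its Higgs field.
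\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth connected complex quasi-projective variety, and let $\MB(X,r)$ be its character variety, whose points are the classes of semisimple representations $\rho:\pi_1(X)\to\GL_r(\C)$. The flat bundle defined by $\rho$ carries a tame and purely imaginary harmonic metric, unique up to a flat automorphism \cite{Corlette88,Simpson90,JZ97,Mochizuki07}. This metric splits the connection as $\nabla^u+\theta_\rho+\theta_\rho^\dagger$, with $\nabla^u$ unitary and $\theta_\rho$ a Higgs field, and all the connections
\[
\nabla_z=\nabla^u+z^{-1}\theta_\rho+z\theta_\rho^\dagger,\qquad z\in\C^*,
\]
are flat. Their monodromies $\rho_z$ form a holomorphic map $\C^*\to\MB(X,r)$ with $\rho_1=\rho$, which we call the \emph{twistor line} of $\rho$.

On a smooth compactification of $X$, the harmonic bundle extends as a regular pure twistor $\shd$-module \cite{Sabbah05,Mochizuki07}. Monteiro Fernandes and Sabbah \cite{MFS13} showed that its de~Rham complex is a holomorphic family of perverse sheaves over $\C^*$, and this led to a Riemann--Hilbert correspondence for such families \cite{MFS19,FMFS23}. Over $X$, the family is the twistor line. These results do not say how the members of the family vary, nor what the family retains of the Higgs field, which lives at the excluded value $z=0$.

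For a variation of Hodge structure on a projective manifold, the twistor line is constant. Our main result is that the generic behaviour is the opposite one.

\begin{theorem}\label{th:main}
Let $Z$ be any irreducible component of $\MB(X,r)$. For every $\rho$ outside a meagre subset of $Z$, the twistor line of $\rho$ is contained in $Z$ and is Zariski dense in it.
\end{theorem}

Thus the de~Rham complex of one twistor $\shd$-module determines the whole component. No assumption is made on the dimension of $X$, on the local monodromies, or on the singularities of $\MB(X,r)$, and the representations in $Z$ may all be reducible. Here and below, the words ``meagre'' and ``dense'' refer to the usual topology unless the Zariski topology is named.

In Sections \ref{sec:norms} and \ref{sec:deRham} we work in a more general setting, without harmonic metrics. Let $\Delta$ be a disc centred at $z=0$ and let $(\shv,\DD)$ be a holomorphic bundle on $X\times\Delta$ with a flat $z$-connection. For $z\neq0$ we denote by $\rho_z$ the monodromy of $z^{-1}\DD$. At $z=0$, the operator $\DD$ induces a Higgs field $\theta$, which is called \emph{tame} if its eigenvalues have logarithmic poles at infinity. These eigenvalues then define a closed $1$-form on the spectral cover, and we denote by $\Gamma(\theta)\subset\C$ the $\Q$-vector space spanned by its periods (see \S\ref{S:periods}).

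\begin{theorem}\label{th:main2}
If $\theta$ is tame, the functions $z\mapsto\tr\rho_z(\sigma)$, $\sigma\in\pi_1(X)$, generate an extension of transcendence degree at least $\dim_\Q\Gamma(\theta)$ of the field $\C(\{z\})$ of meromorphic germs. In particular, the Zariski closure of the family $(\rho_z)$ has dimension at least $\dim_\Q\Gamma(\theta)$.
\end{theorem}

\begin{theorem}\label{th:main3}
Let $Z$ be an irreducible component of $\MB(X,r)$. For every $\rho$ outside a meagre subset of $Z$, we have $\dim_\Q\Gamma(\theta_\rho)=\dim Z$.
\end{theorem}

Theorem \ref{th:main} follows from these two results. We also obtain that, for a generic $\rho$, the periods of the Higgs field can be read off from the growth of the de~Rham family (Corollary \ref{C:growth}). Here are some further consequences.

\begin{corollary}\label{C:main}\mbox{}
\begin{enumerate}
\item\label{C:main1}
Every irreducible component of $\MB(X,r)$ contains a Zariski dense holomorphic image of $\C^*$.
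\item\label{C:main2}
If $X$ is projective, Theorems \ref{th:main} and \ref{th:main3} also hold for the irreducible components of the jump loci $\{\rho\mid\dim H^i(X,\rho)\geq k\}$.
\item\label{C:main3}
If $X$ is projective and $Z_\dR$ is the component of the moduli space of flat connections corresponding to a component $Z$ of $\MB(X,r)$, the graph of the Riemann--Hilbert map is Zariski dense in $Z_\dR\times Z$.
\end{enumerate}
\end{corollary}

The first statement is false for general finitely generated groups, since every affine variety over $\Q$ is, up to an added point, a character variety \cite{Rapinchuk15}. It is an analytic counterpart of the density of integral points conjectured by Coccia and Litt \cite{CL25}.

In rank one, our results reduce to the algebraic independence of exponential functions, and much more is known \cite{Simpson93,PT26}. In higher rank, the asymptotics of $\rho_z$ were studied by Simpson \cite{Simpson91}. Gaiotto, Moore and Neitzke \cite{GMN13} describe, in rank two on a punctured curve and for a generic Higgs field, coordinates on the character variety which behave like $e^{\gamma/z}$ with $\gamma\in\Gamma(\theta)$. This picture explains Theorems \ref{th:main} and \ref{th:main2} in that case, but such coordinates are not available on an arbitrary component. We use instead the passage from a WKB problem to a harmonic map to a building, due to Katzarkov, Noll, Pandit and Simpson \cite{KNPS15}, which builds on \cite{MS84,GS92,Parreau12}. Proposition \ref{P:WKB} is a form of their result which allows non-reduced spectral curves, and we express it in the language of norms, as in \cite{BBT24}. The additional ingredient is Theorem \ref{T:value}, which places the real periods in the value group of the field of traces.

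Note that we do not determine the Zariski closure of every twistor line: for special $\rho$, Theorem \ref{th:main2} only gives a lower bound. Nor do we treat wild twistor $\shd$-modules, for which Stokes data would have to be included (see Example \ref{E:ex}).

\section{Normed local systems on a curve}\label{sec:norms}

\subsection{Spectral covers and their periods}\label{S:periods}
We fix a smooth projective compactification $\ov X$ of $X$ whose boundary $D$ has simple normal crossings. A Higgs field $\theta$ on $X$ is \emph{tame} if the coefficients of its characteristic polynomial extend as sections of $\mathrm{Sym}^k\Omega^1_{\ov X}(\log D)$. The joint eigenvalues of $\theta$ then form a closed algebraic subset $\Sigma\subset T^*X$, finite over $X$. By continuity of eigenvalues, each component of $\Sigma$ dominates $X$. Let $\wt\Sigma\to\Sigma$ be a resolution of singularities and let $\lambda$ be the pull-back of the Liouville form to $\wt\Sigma$. In a local basis of $\Omega^1_{\ov X}(\log D)$ the coefficients of $\lambda$ are locally bounded. So $\lambda$ is a logarithmic form, hence is closed \cite[Cor.\,3.2.14]{Deligne71}. We set
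\[
\Gamma(\theta)=\Big\{\int_c\lambda\ \Big|\ c\in H_1(\wt\Sigma,\Q)\Big\}.
\]

\begin{lemma}\label{L:curve}
If $U\subset X$ is a smooth algebraic curve, then $\Gamma(\theta_{|U})\subset\Gamma(\theta)$. Equality holds if $U$ is a general complete intersection of very ample divisors.
\end{lemma}

\begin{proof}
The variety $\wt\Sigma\times_XU$ maps properly onto the spectral curve of $\theta_{|U}$, compatibly with the Liouville forms. So each component of the normalized spectral curve is the image, by a finite map, of a smooth curve mapping to $\wt\Sigma$. Such a finite map is onto on rational homology, whence the inclusion.

Let $X^\circ\subset X$ be a dense Zariski open set over which $\wt\Sigma$ is finite \'etale. For a general $U$, the map $\pi_1(U\cap X^\circ)\to\pi_1(X^\circ)$ is onto by the Lefschetz theorem \cite{GM88}. Every class in $H_1(\wt\Sigma,\Q)$ is then represented over $U\cap X^\circ$, whence the equality.
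\end{proof}

\subsection{Valued fields and norms}
All absolute values and norms in this section are ultrametric. A valued field is \emph{spherically complete} if every decreasing sequence of closed balls has a common point. Over such a field, every seminorm on a finite-dimensional vector space has an orthogonal basis (see \cite[\S2.4.4]{BGR84}). It can thus be written as $\max_ac_a|\phi_a|$, with finitely many linear forms $\phi_a$ and real numbers $c_a>0$.

We fix an algebraically closed and spherically complete field $\KK$ of characteristic zero, with $|\KK^*|=\R_{>0}$.

\begin{lemma}\label{L:field}
Let $K_0\subset\KK$ be a subfield and let $\Lambda\subset\R$ be the $\Q$-span of $\log|K_0^*|$. There is an algebraically closed and spherically complete field $K$ such that $K_0\subset K\subset\KK$ and $\log|K^*|=\Lambda$.
\end{lemma}

\begin{proof}
Let $K$ be maximal among the intermediate fields with $\log|K^*|\subset\Lambda$. As $\Lambda$ is divisible, $K$ is algebraically closed, and $\log|K^*|=\Lambda$. Suppose that a decreasing sequence of balls $B(c_k,r_k)$ of $K$ has empty intersection. We may assume that $(r_k)$ is non-increasing, and we choose $a\in\KK$ with $|a-c_k|\leq r_k$ for all $k$. Given $b\in K$, we have $|b-c_k|>r_k$ for some $k$, so that $|a-b|=|c_k-b|\in|K^*|$. Since polynomials over $K$ split, $K(a)$ has the same value group as $K$. This contradicts the maximality of $K$.
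\end{proof}

If $W$ is a normed space of dimension $m$ and $\omega\in\det W$ is nonzero, we set
\[
\|\omega\|=\inf\big\{\|w_1\|\cdots\|w_m\|\ \big|\ w_1\wedge\dots\wedge w_m=\omega\big\}.
\]
By the ultrametric inequality, any orthogonal basis with exterior product $\omega$ achieves the infimum.

\begin{lemma}\label{L:det}
Assume that the norm of $W$ is $\max_ac_a|\phi_a|$. For a set $I$ of $m$ indices, put $c_I=\prod_{a\in I}c_a$ and $\phi_I=\bigwedge_{a\in I}\phi_a$. Then $\|\omega\|=\max_Ic_I|\phi_I(\omega)|$. If $I$ achieves this maximum, the norm of $W$ is $\max_{a\in I}c_a|\phi_a|$.
\end{lemma}

\begin{proof}
Let $I$ achieve the maximum. By Cramer's rule, each $\phi_b$ can be written as $\sum_{a\in I}t_a\phi_a$ with $c_b|t_a|\leq c_a$. This gives the second assertion. The basis dual to $(\phi_a)_{a\in I}$ is therefore orthogonal, which gives the first one.
\end{proof}

\begin{lemma}\label{L:minors}
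Let $M$ be a matrix of rank $r$ over $\KK$. There are sets of rows $I_1\subset\dots\subset I_r$ and of columns $J_1\subset\dots\subset J_r$ such that $\det M_{I_kJ_k}$ has the largest absolute value among the minors of size $k$, for each $k$.
\end{lemma}

\begin{proof}
Perform Gaussian elimination on rows and columns, taking as pivot at each step a remaining entry of largest absolute value. The multipliers have absolute value $\leq1$, so the largest absolute value of a minor of size $k$ never changes. The pivots $p_1,\dots,p_r$ have non-increasing absolute values, so this largest value is $|p_1\cdots p_k|$. It is achieved by the minor of $M$ on the rows and columns of the first $k$ pivots.
\end{proof}

\subsection{Local systems adapted to a Higgs field}\label{S:adapted}
Let $C$ be a smooth connected projective curve, $P\subset C$ a finite set, possibly empty, and $U=C\setminus P$. Let $\theta$ be a tame Higgs field on $U$ and set $\Gamma=\Gamma(\theta)$. The number of distinct eigenvalues of $\theta$ is maximal on the complement $U^\circ\subset U$ of a finite set. Over $U^\circ$, the spectral curve is a covering space $\Sigma^\circ$, whose local sections we call the \emph{eigenforms}. In a coordinate $x$ centred at $p\in P$, each eigenform is $(\alpha+o(1))dx/x$, where $\alpha$ belongs to a finite set, the set of \emph{residues} at $p$. We have $2\pi i\alpha\in\Gamma$.

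A complex number $\zeta$ of modulus one is \emph{admissible} if $\gamma\mapsto\re(\gamma/\zeta)$ is injective on $\Gamma$. This excludes only countably many $\zeta$. We fix an admissible $\zeta$. A \emph{phase} on a disc in $U^\circ$ is a function $g$ such that $dg=-\re(\lambda_i/\zeta)$ for some eigenform $\lambda_i$. A phase is harmonic and determines its eigenform.

\begin{definition}\label{D:adapted}
A \emph{normed local system} on $U$ is a local system $L$ of finite-dimensional vector spaces over a valued field, with a norm $\|\cdot\|_y$ on each stalk, such that $y\mapsto\|v\|_y$ is locally bounded for every local section $v$. It is \emph{split} if each point of $U^\circ$ lies in a disc on which there are a basis of sections $(e_j)$ and phases $(g_j)$ with
\begin{equation}\label{eq:split}
\Big\|\sum_jt_je_j\Big\|_y=\max_j|t_j|e^{g_j(y)}.
\end{equation}
It is \emph{adapted} if, in addition, every eigenform on the disc is that of some $g_j$.
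\end{definition}

In the next two statements, $L$ is an adapted normed local system over $\KK$, and $K\subset\KK$ is an algebraically closed and spherically complete subfield. We consider a local subsystem $W\subset L$ of $K$-vector spaces, of finite rank $m$ over $K$, with the induced norms. The rank $m$ may exceed the rank of $L$ over $\KK$.

\begin{proposition}\label{P:split}
The normed local system $W$ is split.
\end{proposition}

\begin{proof}
On a disc where \eqref{eq:split} holds, each $|t_j|$ is a seminorm on the sections of $W$. Since $K$ is spherically complete, there are finitely many $K$-linear forms $\phi_a$ and phases $g_a$ such that
\[
\|w\|_y=\max_a|\phi_a(w)|e^{g_a(y)}
\]
for all sections $w$ of $W$ on the disc. Let $\omega$ be a nonzero multivalued section of $\det W$ and set $\delta(y)=\log\|\omega\|_y$. Lemma \ref{L:det} gives
\begin{equation}\label{eq:delta}
\delta=\max_I\big(\log|\phi_I(\omega)|+g_I\big),\qquad g_I=\sum_{a\in I}g_a.
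\end{equation}
It is enough to show that $\delta$ is harmonic on $U^\circ$. Indeed, by the maximum principle, a set $I$ achieving the maximum \eqref{eq:delta} at one point then achieves it on the whole disc, and Lemma \ref{L:det} yields a splitting.

By \eqref{eq:delta}, $\delta$ is subharmonic on $U^\circ$. It is locally bounded above on $U$, so it extends from $U^\circ$ as a subharmonic function on $U$. Its determinations differ by constants, hence its Laplacian is a positive measure $\nu$ on $U$. Near $p\in P$ write $x=e^{-t+i\varphi}$, and set $G_p(t)=\int_0^{2\pi}\delta(t,\varphi)\,d\varphi$ for some determination of $\delta$. This function is convex, and Green's formula gives
\begin{equation}\label{eq:mass}
\nu(U)=\sum_{p\in P}\lim_{t\to\infty}G_p(t)/t.
\end{equation}
This ends the proof if $P$ is empty. In general we have to bound the right-hand side.

Let $T_p$ be the local monodromy of $W$, so that $w(t,\varphi+2\pi)=(T_pw)(t,\varphi)$. Let $\mu\in K^*$ be an eigenvalue of $T_p$, of multiplicity $m_{p,\mu}$. Choose a Jordan basis $(w_j)$ for $\mu^{-1}T_p$ on the corresponding generalized eigenspace. In this basis $\mu^{-1}T_p$ and its inverse have integer entries, so the function
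\[
F(t,\varphi)=\log\max_j\|w_j\|_{(t,\varphi)}-\frac{\varphi}{2\pi}\log|\mu|
\]
is $2\pi$-periodic in $\varphi$. For $t$ large, it is locally the maximum of finitely many functions $g-\varphi\log|\mu|/2\pi$, where $g$ is a phase. In particular $M(t)=\max_\varphi F(t,\varphi)$ is locally Lipschitz. Let $t$ be a point where $M$ is differentiable, let $\varphi_0$ satisfy $F(t,\varphi_0)=M(t)$, and let $g$ be a phase achieving the maximum which defines $F$ at $(t,\varphi_0)$. At this point we have
\[
\partial_\varphi g=\frac{1}{2\pi}\log|\mu|,\qquad\partial_tg=M'(t).
\]
On the other hand, if the eigenform of $g$ has residue $\alpha$, then
\[
\partial_\varphi g=\im(\alpha/\zeta)+o(1),\qquad\partial_tg=\re(\alpha/\zeta)+o(1),
\]
uniformly as $t\to\infty$. There are finitely many residues, and $\im(\alpha/\zeta)$ separates them because $\zeta$ is admissible. Hence, for $t$ large, $\alpha$ is the unique residue $\alpha_{p,\mu}$ such that
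\begin{equation}\label{eq:mu}
2\pi\im(\alpha_{p,\mu}/\zeta)=\log|\mu|,
\end{equation}
and $M(t)=t\re(\alpha_{p,\mu}/\zeta)+o(t)$.

Putting these Jordan bases together for all $\mu$, we get a basis of $W$ near $p$. Up to a constant, $\delta$ is at most the sum of the logarithms of the norms of its elements. So \eqref{eq:mass} gives
\[
\nu(U)\leq2\pi\re(\beta/\zeta),\qquad\beta:=\sum_{p,\mu}m_{p,\mu}\alpha_{p,\mu}.
\]
Now $\prod_p\det T_p=1$, so $\im(\beta/\zeta)=0$ by \eqref{eq:mu}. As $2\pi i\beta\in\Gamma$ and $\zeta$ is admissible, $\beta=0$. Hence $\nu=0$.
\end{proof}

\begin{lemma}\label{L:adapted}
If $W$ spans $L$ over $\KK$, then $W$ is adapted.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $L$. For $1\leq k\leq r$ and $y\in U^\circ$, set
\[
u_k(y)=\log\sup\frac{\big|\det\big(\psi_a(w_b)\big)_{1\leq a,b\leq k}\big|}{\prod_a\|\psi_a\|_y\prod_b\|w_b\|_y},
\]
where $\psi_a\in\Hom_\KK(L_y,\KK)$ and $w_b\in W_y$ are nonzero. By the ultrametric inequality, $u_k\leq0$. On a disc, choose splittings $(e_i,g_i)$ of $L$ and $(e'_j,g'_j)$ of $W$, and write $e'_j=\sum_iM_{ij}e_i$. The matrix $M$ has rank $r$, and multilinearity gives
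\[
u_k=\max_{|I|=|J|=k}\big(\log|\det M_{IJ}|+g_I-g'_J\big).
\]
So $u_k$ is subharmonic and bounded above on the complement of a finite set in $C$. It is therefore constant.

Fix a point $y$ in the disc. Multiply the rows and columns of $M$ by elements of $\KK$ of absolute values $e^{g_i(y)}$ and $e^{-g'_j(y)}$ respectively, and apply Lemma \ref{L:minors}. We obtain nested pairs $(I_k,J_k)$ achieving $u_k(y)$. The harmonic function $g_{I_k}-g'_{J_k}$ has a maximum at $y$, hence is constant. Taking differences between consecutive values of $k$, we see that each $g_i$ is equal to some $g'_j$ up to a constant.
\end{proof}

\subsection{Periods and the value group}

\begin{theorem}\label{T:value}
Let $L$ be an adapted normed local system over $\KK$. Let $K_0\subset\KK$ be a subfield containing the traces of all its monodromy operators, and let $\Lambda$ be the $\Q$-span of $\log|K_0^*|$. Then $\re(\Gamma/\zeta)\subset\Lambda$.
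\end{theorem}

\begin{proof}
Let $K$ be given by Lemma \ref{L:field}, and let $y_0\in U$. The $K$-subalgebra of $\End_\KK(L_{y_0})$ generated by the monodromy group is generated by finitely many elements of this group, and it satisfies a polynomial identity. Every product of these generators is algebraic over $K$, since its characteristic polynomial has coefficients in $K$ by Newton's formulas. According to Shirshov's theorem (see \cite[\S4.2]{Rowen80}), an algebra with these properties is finite-dimensional. Applying it to a basis of $L_{y_0}$, we obtain a $K$-local system $W\subset L$ of finite rank which spans $L$. By Proposition \ref{P:split} and Lemma \ref{L:adapted}, $W$ is adapted.

Let $B\subset U^\circ$ be a disc on which $W$ has a splitting $(e'_j,g'_j)$. Let $\shs(B)$ be the set of harmonic functions on $B$ which agree, on some nonempty open subset, with $\log\|w\|$ for some nonzero section $w$ of $W$. Formula \eqref{eq:split} and unique continuation show that
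\[
\shs(B)=\bigcup_j(g'_j+\Lambda).
\]
Since the definition of $\shs(B)$ does not involve the splitting, these sets form a locally constant sheaf $\shs$ on $U^\circ$. Sending a phase to its eigenform makes $\shs/\Lambda$ a finite covering of $\Sigma^\circ$, which is surjective because $W$ is adapted.

Let $c$ be a loop in $\Sigma^\circ$. Some positive multiple $kc$ lifts to a loop in $\shs/\Lambda$. Continuation along $kc$ therefore changes a phase by an element of $\Lambda$, and this element is $-k\re(\zeta^{-1}\int_c\lambda)$. The periods $\int_c\lambda$ span $\Gamma$, hence the assertion.
\end{proof}

\section{The de~Rham complex of a flat $z$-connection}\label{sec:deRham}
Let $(\shv,\DD)$ be a flat $z$-connection on $X\times\Delta$ with tame Higgs field $\theta$. By Lemma \ref{L:curve} and the Lefschetz theorem, restricting to a general complete intersection curve changes neither $\Gamma=\Gamma(\theta)$ nor the set of trace functions. In the proofs of this section we may thus assume that $X$ is a curve $U$ as in \S\ref{S:adapted}.

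\subsection{The limit local system}
Let $\zeta$ be admissible, let $(z_n)$ be a sequence in $\Delta\setminus\{0\}$ with $z_n\to0$ and $z_n/|z_n|\to\zeta$, and let $\shu$ be a non-principal ultrafilter on $\mathbb{N}$. For a sequence $a=(a_n)$ of complex numbers, set
\[
|a|=\lim_\shu|a_n|^{|z_n|}\in[0,\infty].
\]
Robinson's field $\KK=\{|a|<\infty\}/\{|a|=0\}$ is an ultrametric valued field with $|\KK^*|=\R_{>0}$. It is algebraically closed, as one sees by solving a monic equation for each $n$. It is also spherically complete \cite{Luxemburg76}. Indeed, let $B(a^{(j)},r_j)$ be a decreasing sequence of balls. Let $k(n)$ be the largest $k\leq n$ such that $|a^{(k)}_n-a^{(j)}_n|^{|z_n|}\leq r_j+1/k$ for all $j\leq k$. Then $k(n)\to\infty$ along $\shu$, and $(a_n^{(k(n))})$ lies in all the balls.

Fix a Hermitian metric on $\shv$. For $y\in U$, the same construction applied to sequences $s_n\in\shv_{(y,z_n)}$ gives a $\KK$-vector space $L_y$ with the norm $\|s\|_y=\lim_\shu\|s_n\|^{|z_n|}$. By Gronwall's lemma, the parallel transport of $z^{-1}\DD$ along paths of bounded length in a compact set has norm at most $e^{c/|z|}$ for small $z$. So the spaces $L_y$ form a normed local system $L$ on $U$, and the trace of its monodromy along $\sigma$ is the class of $(\tr\rho_{z_n}(\sigma))_n$.

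\begin{proposition}[compare \cite{KNPS15}]\label{P:WKB}
The normed local system $L$ is adapted.
\end{proposition}

\begin{proof}
Let $y$ be a coordinate centred at a point of $U^\circ$, and let $b_i(y)dy$ be the distinct eigenforms. The numbers $b_i(0)$ are distinct. In a holomorphic frame of $\shv$, flat sections satisfy $zs'=-A(y,z)s$ with $A(y,0)dy=\theta$.

We use Sibuya's splitting theorem \cite[Th.\,26.2]{Wasow65}. On the product of a small disc by a small sector bisected by $\zeta$, there is a holomorphic change of frame, having a uniform asymptotic expansion in $z$ with invertible leading term, which makes the system block diagonal, with one block for each distinct eigenvalue of $A(0,0)$. This change of frame and its inverse are bounded, so $\|\cdot\|_y$ can be computed in the new frame.

The $i$-th block has the form $b_i(y)+N_i(y)+O(z)$, with $N_i(y)$ nilpotent for each $y$. In this block, write $s=\exp(-z^{-1}\int_0^yb_i)\,\wt s$, so that $z\wt s\,'=-(N_i+O(z))\wt s$. Given $\epsilon>0$, each point has a neighbourhood on which $N_i$ has norm $<\epsilon$ for a suitable constant norm. Covering the segment $[0,y]$ by finitely many such neighbourhoods, we find that the transport matrix for $\wt s$ and its inverse are $O(e^{\epsilon|y|/|z|})$. As $\epsilon$ is arbitrary, this transport becomes an isometry over $\KK$. Hence \eqref{eq:split} holds for the flat sections which agree with the new frame at $y=0$, the phase of those in the $i$-th block being $-\re(\zeta^{-1}\int_0^yb_i)$.
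\end{proof}

\subsection{Transcendence and growth of the monodromy}
We will use the following elementary fact. If $k\subset K_0$ are valued fields and the absolute value is trivial on $k$, then
\begin{equation}\label{eq:Abh}
\dim_\Q(\Q\cdot\log|K_0^*|)\leq\trdeg_kK_0.
\end{equation}
Indeed, if the numbers $\log|a_i|$ are $\Q$-linearly independent, distinct monomials in the $a_i$ have distinct absolute values, so they are linearly independent over $k$.

\begin{proof}[Proof of Theorem \ref{th:main2}]
Set $k=\C(\{z\})$ and let $R$ be the $k$-algebra of germs generated by the trace functions. Evaluation at $(z_n)$ defines a homomorphism $R\to\KK$. Since $|z_n|\log|z_n|\to0$, the induced absolute value on $k$ is trivial. Let $K_0$ be the fraction field of the image of $R$, and let $\Lambda$ be the $\Q$-span of $\log|K_0^*|$. Proposition \ref{P:WKB}, Theorem \ref{T:value} and \eqref{eq:Abh} give
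\begin{equation}\label{eq:chain}
\dim_\Q\Gamma=\dim_\Q\re(\Gamma/\zeta)\leq\dim_\Q\Lambda\leq\trdeg_kK_0\leq\trdeg_kR.
\end{equation}
The last assertion of the theorem follows, because the traces generate the ring of regular functions on $\MB(X,r)$.
\end{proof}

\begin{corollary}\label{C:growth}
Assume that the Zariski closure $Z$ of the family $(\rho_z)$ has dimension $\dim_\Q\Gamma$, and let $\zeta$ be admissible. For each nonzero regular function $f$ on $Z$, the quantity $|z|\log|f(\rho_z)|$ has a finite limit when $z\to0$ and $z/|z|\to\zeta$. These limits span $\re(\Gamma/\zeta)$ over $\Q$. In particular, the family $(\rho_z)$ determines $\Gamma$.
\end{corollary}

\begin{proof}
Apply the previous argument with $k=\C$ and $R=\C[Z]$, which is a domain. All terms in \eqref{eq:chain} are now equal. So $\C[Z]\to\KK$ is injective and $\Lambda=\re(\Gamma/\zeta)$, whatever the choice of $(z_n)$ and $\shu$. Every cluster value of $|z|\log|f(\rho_z)|$ in $[-\infty,\infty]$ thus belongs to the countable set $\re(\Gamma/\zeta)$. The set of cluster values is the intersection of the closures of the images of smaller and smaller sectors, so it is an interval. It is therefore a point.

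Finally, let $\Gamma'$ be a countable subgroup of $\C$ such that $\re(\Gamma'/\zeta)=\re(\Gamma/\zeta)$ for uncountably many $\zeta$. For each $\gamma\in\Gamma$, some $\gamma'\in\Gamma'$ satisfies $\re((\gamma-\gamma')/\zeta)=0$ for uncountably many $\zeta$, so $\gamma=\gamma'$. By symmetry, $\Gamma=\Gamma'$.
\end{proof}

\begin{example}\label{E:ex}\mbox{}
\begin{enumerate}
\item
Let $X$ be projective and $r=1$. Then $\rho_z(\sigma)$ is the product of a unitary character by $\exp(-z^{-1}\int_\sigma\theta-z\int_\sigma\ov\theta)$. The Zariski closure of the twistor line is a translate of a torus of dimension $\dim_\Q\Gamma(\theta)$, so Theorem \ref{th:main2} is sharp.
\item
Tameness cannot be dropped. On $X=\C$, take $\DD=zd+\theta$, where $\theta$ has eigenforms $\pm\sqrt{x^3-x}\,dx$. There are nonzero periods, while the monodromy is trivial.
\item
Let $X$ be a projective curve of genus $g\geq2$ over $\ov\Q$. Consider an $\SL_r$-Higgs bundle whose spectral curve is smooth, is defined over $\ov\Q$, and has a simple Prym variety. If a nonzero rational $1$-cycle of the Prym variety had period zero, W\"ustholz's analytic subgroup theorem \cite{Wustholz89} would give a nonzero abelian subvariety on which $\lambda$ vanishes, which is impossible. So $\dim_\Q\Gamma(\theta)=(r^2-1)(2g-2)$. This is the dimension of the $\SL_r$-character variety, which is irreducible. Hence \emph{every} $\SL_r$-Higgs bundle with this spectral curve has a Zariski dense twistor line.
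\end{enumerate}
\end{example}

\section{Harmonic bundles with fixed local data}\label{sec:moduli}
We keep the notation $U=C\setminus P$. The characteristic polynomial $a(\theta)$ of a tame Higgs field of rank $r$ belongs to the Hitchin base
\[
\bA=\bigoplus_{k=1}^rH^0\big(C,\Omega^1_C(P)^{\otimes k}\big).
\]
The residues and the space of periods only depend on $a=a(\theta)$, and we denote the latter by $\Gamma(a)$.

\subsection{Variation of the periods}
Let $\Sigma_a$ be the smooth projective model, possibly disconnected, of the reduced spectral curve of $a$, and let $\Sigma^*_a$ be its part over $U$. By generic smoothness, any irreducible subvariety of $\bA$ has a smooth dense Zariski open subset over which the curves $\Sigma_a$ form a smooth proper family, in which the points over $P$ form an \'etale multisection with locally constant ramification index. We call such a subset \emph{equisingular}. Over a ball in an equisingular set, the spaces $H_1(\Sigma_a^*,\Q)$ are identified with each other, and the periods are holomorphic in $a$.

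\begin{lemma}\label{L:sigma}
For each $d$, the set $\{a\in\bA\mid\dim_\Q\Gamma(a)<d\}$ is a countable union of compact sets.
\end{lemma}

\begin{proof}
By Noetherian induction, $\bA$ is a finite union of equisingular sets, and each of them is a countable union of closed balls. On such a ball, the condition means that the periods vanish on one of the countably many subspaces of $H_1(\Sigma_a^*,\Q)$ of codimension $<d$.
\end{proof}

\begin{proposition}\label{P:var}
Let $A\subset\bA$ be an irreducible subvariety on which the residues are constant, and let $q$ be the dimension of their $\Q$-span. Then $\dim_\Q\Gamma(a)\geq2\dim A+q$ for $a$ in a dense subset of $A$.
\end{proposition}

\begin{proof}
Let $S$ be a small ball in an equisingular open subset of $A$. Let $V\subset H^1(\Sigma_a^*,\Q)$ be the annihilator of the cycles whose period vanishes identically on $S$. For $a$ outside countably many proper analytic subsets of $S$, no other cycle has period zero, so $\dim_\Q\Gamma(a)=\dim V$. The space $V_\C$ contains the class of $\lambda$ and its derivatives with respect to $a$. We compute these in the way usual for the Hitchin system.

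Regard $\lambda$ as a meromorphic $1$-form on the total space of the family $(\Sigma_a)_{a\in S}$, locally a multiple of the pull-back of a form on $C$. Near a point over $P$ we have $x=\tau^k$ for a relative coordinate $\tau$, and $\lambda=k\,b(\tau,a)\,d\tau/\tau$ with $b$ holomorphic. The residue $b(0,a)$ is constant, so $d\lambda$ is a holomorphic $2$-form on the whole total space. The derivative of the class of $\lambda$ along $v\in T_aS$ is therefore the class of a holomorphic form $\beta_v$ on the compact curve $\Sigma_a$, obtained by contracting $d\lambda$ with a lift of $v$. Near a general point, $\lambda=b\,dx$ and $\beta_v=(\partial_vb)\,dx$. If $\beta_v=0$, all the eigenforms have zero derivative along $v$. So does the characteristic polynomial, which means that $v=0$.

Since $V$ is rational, $V_\C$ also contains the classes $\ov\beta_v$. By Hodge theory, $V\cap H^1(\Sigma_a,\Q)$ has dimension at least $2\dim A$. This intersection is the kernel of the evaluation of $V$ on the small loops around the points over $P$. The image of this evaluation is a rational subspace whose complexification contains the vector of the periods $2\pi ik\alpha$ of $\lambda$ on these loops. Its dimension is thus at least $q$.
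\end{proof}

\subsection{The Betti and Dolbeault spaces}
From now on, all harmonic bundles are tame and purely imaginary, that is, their Higgs fields are tame with residues in $i\R$. We will use the following known facts.

\begin{properties}\label{Prop}\mbox{}
\begin{enumerate}
\item\label{Prop1}
Harmonic bundles on $U$ correspond, up to isomorphism, both to semisimple local systems and to polystable parabolic Higgs bundles of degree zero on $(C,P)$ with purely imaginary residues. A section has weight $\geq b$ if its norm is $O(|x|^{b-\epsilon})$ for all $\epsilon>0$. A weight $b$ with a residue $ic$ on the corresponding graded piece gives the eigenvalue $e^{-2\pi ib+4\pi c}$ of the local monodromy, with the same multiplicity \cite{Simpson90}.
\item\label{Prop2}
(Simpson's main estimate \cite[\S2]{Simpson90}, \cite[Chap.\,7]{Mochizuki07}.) On a compact subset of $U$, the norm of $\theta$ is bounded in terms of $a(\theta)$. Near $p\in P$, write $\theta=f\,dx/x$ and $t=-\log|x|$. Then $f+f^\dagger=O(1/t)$, and the curvature of the metric is $O(|x|^{-2}t^{-2})$. The constants only depend on the rank, the residues and a bound for $a(\theta)$.
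\item\label{Prop3}
Semistable parabolic Higgs bundles with given weights and numerical invariants form a bounded family and have a quasi-projective coarse moduli space, on which the map $a$ is proper \cite{Yokogawa93}. (Real weights may be replaced by nearby rational ones defining the same stable and semistable objects.)
\end{enumerate}
\end{properties}

By \emph{local data} $\chi$ we mean the characteristic polynomials of the local monodromies at the points of $P$. Let $\MB(U)_\chi\subset\MB(U,r)$ be the closed subvariety with these local data. According to \eqref{Prop1}, fixing $\chi$ amounts to fixing the weights and the eigenvalues of the graded residues. This defines a closed subvariety $\MDol(U)_\chi$ of a moduli space as in \eqref{Prop3}, and a bijection
\[
\Psi:\MB(U)_\chi\longrightarrow\MDol(U)_\chi.
\]

\begin{lemma}\label{L:compact}
A sequence of harmonic bundles of rank $r$ on $U$ such that $a(\theta_n)$ is bounded has a subsequence which converges to a harmonic bundle, smoothly on compact sets and up to unitary isomorphisms. In particular, for any compact set $Q\subset\bA$, the set $\{\rho\in\MB(U,r)\mid a(\theta_\rho)\in Q\}$ is compact.
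\end{lemma}

\begin{proof}
The Higgs fields, hence the curvatures, are uniformly bounded on compact sets. Uhlenbeck's compactness theorem and elliptic regularity give a subsequence converging to a solution of Hitchin's equations (see \cite[\S7]{Simpson94}). The characteristic polynomial of its Higgs field is the limit of $a(\theta_n)$ in $\bA$, so it is tame and purely imaginary. Its monodromy is the limit of the monodromies.
\end{proof}

The next result is due to Simpson \cite{Simpson94} when $P$ is empty; see \cite{BBT24} for the unipotent case and \cite[Th.\,3.1]{Shu25} for a general statement. As we need it at all points, including the strictly polystable ones, we include a proof.

\begin{proposition}\label{P:homeo}
The map $\Psi$ is a homeomorphism.
\end{proposition}

\begin{proof}
We show the following two assertions.
\begin{itemize}
\item[(a)]
If harmonic bundles $E_n$ with local data $\chi$ converge to $E_\infty$ as in Lemma \ref{L:compact}, then they converge to $E_\infty$ in $\MDol(U)_\chi$.
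\item[(b)]
If $(\rho_n)$ converges in $\MB(U)_\chi$, then $a(\theta_{\rho_n})$ is bounded.
\end{itemize}
They imply that a sequence converging in one of the two spaces has bounded characteristic polynomials, so that each of its subsequences has a further subsequence converging to corresponding points in both spaces. The proposition follows.

(a) The limit has local data $\chi$, since the monodromies converge. For $n\leq\infty$, let $\ov E_n$ be the bundle on $C$ of sections of weight $\geq0$, and let $\ov E{}'_n$ be any one of the finitely many subsheaves defining its parabolic structure. By boundedness, there is a line bundle $H$ on $C$ such that all $\ov E_n\otimes H$ and $\ov E{}'_n\otimes H$ are globally generated and have no $H^1$. The dimensions of their spaces of sections do not depend on $n$.

By Properties \ref{Prop}\eqref{Prop2}, there are fixed discs around the points of $P$ and a constant $c$, independent of $n$, with the following property: for any holomorphic section $s$ of weight $\geq b$, the function $\log|s|+bt-c\log t$ is subharmonic on the punctured disc. This function is at most $o(t)$, so it satisfies the maximum principle there. Choose bases of $H^0(\ov E_n\otimes H)$ which are $L^2$-orthonormal on the complement of smaller discs. Along a subsequence, they converge on compact subsets of $U$, and the maximum principle shows that lower bounds on weights are preserved in the limit. By equality of dimensions, the limit is a basis of $H^0(\ov E_\infty\otimes H)$, and the subspaces $H^0(\ov E{}'_n\otimes H)$ converge to $H^0(\ov E{}'_\infty\otimes H)$.

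These bases define maps from $C$ to a Grassmannian, which converge on compact subsets of $U$ to a map of the same degree. So no bubble forms over $P$, and the convergence is uniform on $C$. The parabolic flags, being the images of the above subspaces in the fibres over $P$, converge. So do the Higgs fields, by the maximum principle. We thus have convergence in the scheme of finite type which parametrizes quotients of a trivial bundle with flags and a Higgs field, and hence in the moduli space. Since this applies to any subsequence, (a) follows.

(b) By the Kempf--Ness theorem, we can choose semisimple representatives of the $\rho_n$ in a compact subset of $\Hom(\pi_1(U),\GL_r(\C))$. For a metric $h$ on a flat bundle, let $\eta_h$ be the self-adjoint part of the connection, so that the energy of $h$ is $\int|\eta_h|^2$. Near $p$ write $x=e^{-t+i\varphi}$. The translation length of the local monodromy gives, on each circle and for any $h$,
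\begin{equation}\label{eq:ell}
\int_0^{2\pi}|\eta_h|^2d\varphi\geq\ell_p:=\frac1{2\pi}\sum_\mu(\log|\mu|)^2,
\end{equation}
where $\mu$ runs over the eigenvalues, counted with multiplicities.

The local monodromies of $\rho_n$ are bounded and have fixed eigenvalues. After a change of basis bounded together with its inverse, we get on $\{t\geq1\}$ a single-valued frame $(e_j)$ in which the connection is $d+(\kappa+N_n)d\varphi$, with $\kappa$ diagonal and fixed, and $N_n$ strictly upper triangular and bounded. Let $k_n$ be the metric for which the frame $(t^{-j}e_j)$ is orthonormal. For $k_n$, the left-hand side of \eqref{eq:ell} is $\ell_p+O(t^{-2})$, uniformly in $n$. Extend $k_n$ with bounded energy to the complement $U'$ of the sets $\{t>1\}$.

Let $h_n$ be the harmonic metric. For a fixed $n$, both $\eta_{h_n}(\partial_t)$ and $\eta_{k_n}(\partial_t)$ are $O(1/t)$, so the distance between $h_n$ and $k_n$ is $O(\log t)$. The energy is convex along the geodesic homotopy from $h_n$ to $k_n$. On the complement of the sets $\{t>T\}$, its first variation at $h_n$ is a boundary term, which is $O(T^{-1}\log T)$. Letting $T\to\infty$ and using \eqref{eq:ell}, we find that the energy of $h_n$ on $U'$ is bounded independently of $n$. So $\theta_{\rho_n}$ is bounded in $L^2(U')$, and $a(\theta_{\rho_n})$ is bounded in the finite-dimensional space $\bA$.
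\end{proof}

\subsection{Periods on an irreducible component}

\begin{theorem}\label{T:rank}
Let $N\subset\MB(U,r)$ be a closed subvariety, and set $N_\chi=N\cap\MB(U)_\chi$. Assume that
\begin{equation}\tag{Alg}\label{eq:alg}
\parbox{0.8\textwidth}{for each $\chi$, the set $\Psi(N_\chi)$ is a countable union of closed algebraic subvarieties of $\MDol(U)_\chi$.}
\end{equation}
Let $Z$ be an irreducible component of $N$. Then $\dim_\Q\Gamma(\theta_\rho)\geq\dim Z$ for $\rho$ outside a meagre subset of $Z$.
\end{theorem}

\begin{proof}
By Lemmas \ref{L:sigma} and \ref{L:compact}, the subset of $Z$ where the inequality fails is a countable union of compact sets. It is thus enough to find one point satisfying the inequality in a given nonempty open set $O\subset Z$. We may assume that $O$ meets no other component of $N$.

\emph{Choice of the local data.} Let $q$ be the dimension of the image of $Z$ in the space of local data. Near a general point of $O$, the eigenvalues of the local monodromies are holomorphic functions, and $q$ of them have independent differentials. The logarithms of their moduli define a submersion to $\R^q$. We can therefore choose $\rho_0\in O$ at which these $q$ numbers are $\Q$-linearly independent. Let $\chi$ be the local data of $\rho_0$. By Properties \ref{Prop}\eqref{Prop1}, the corresponding residues span a $\Q$-vector space of dimension at least $q$. Let $Z_1$ be an irreducible component of $N_\chi$ through $\rho_0$. It is contained in $Z$, and its dimension $e$ satisfies $e\geq\dim Z-q$.

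\emph{An algebraic subvariety of $\Psi(Z_1)$.} Let $Z_2$ be the union of the other components of $N_\chi$, and let $B\subset(O\cap Z_1)\setminus Z_2$ be a ball in the smooth part of $Z_1$. It is open in $N_\chi$. By \eqref{eq:alg}, Proposition \ref{P:homeo} and Baire's theorem, we may shrink $B$ so that $\Psi(B)$ lies in an irreducible closed subvariety $Y\subset\Psi(N_\chi)$. Then $\Psi(B)$ is open in $Y$, so $\dim Y=e$.

We claim that $Y\subset\Psi(Z_1)$. The smooth part of $Y$ is a connected manifold of real dimension $2e$, and the closed set $\Psi(Z_1\cap Z_2)$ is empty or has topological dimension at most $2e-2$. Its complement in this manifold is therefore connected and dense \cite[Chap.\,IV]{HW41}. This complement is partitioned by the closed sets $\Psi(Z_1)$ and $\Psi(Z_2)$, and it meets the first one, whence the claim.

\emph{The dimension of $a(Y)$.} Let $F$ be an irreducible component of a fibre of $a:Y\to\bA$, and let $f=\dim F$. Since $F$ is a compact subvariety of the quasi-projective variety $\MDol(U)_\chi$, its class in $H_{2f}(\MDol(U)_\chi,\Q)$ is nonzero. As $F\subset\Psi(Z_1)$, it follows that $H_{2f}(Z_1,\Q)\neq0$. But $Z_1$ is an affine variety of dimension $e$, so its homology vanishes in degrees $>e$ (see \cite{GM88}). Hence $2f\leq e$, and the closed irreducible subvariety $A=a(Y)$ of $\bA$ satisfies $2\dim A\geq e$.

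\emph{Conclusion.} The residues are constant on $A$, and $a(\Psi(B))$ contains a nonempty open subset of $A$. Proposition \ref{P:var} gives a point $\rho\in B\subset O$ such that
\[
\dim_\Q\Gamma(\theta_\rho)\geq2\dim A+q\geq e+q\geq\dim Z.\qedhere
\]
\end{proof}

\section{Application to twistor $\shd$-modules}
We return to a variety $X=\ov X\setminus D$ of any dimension, and we fix a polarization of $\ov X$. Let $C\subset\ov X$ be a general complete intersection curve. It is transversal to $D$, and we set $P=C\cap D$ and $U=C\setminus P$. Since $\pi_1(U)\to\pi_1(X)$ is onto, $\MB(X,r)$ is a closed subvariety of $\MB(U,r)$. By uniqueness, harmonic metrics are compatible with this restriction.

\begin{lemma}\label{L:alg}
The subvariety $N=\MB(X,r)$ satisfies \eqref{eq:alg}.
\end{lemma}

\begin{proof}
According to \cite[Th.\,1.4]{Mochizuki06}, a regular filtered Higgs bundle on $(\ov X,D)$ is the prolongation of a tame harmonic bundle on $X$ if and only if it is slope-polystable with trivial characteristic numbers. Moreover, prolongation commutes with restriction to the transversal curve $C$ \cite[Chap.\,8]{Mochizuki07}. So $\Psi(N_\chi)$ consists of the points of $\MDol(U)_\chi$ whose polystable representative is the restriction of such a filtered Higgs bundle.

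Let $k_0\subset\C$ be a countable algebraically closed field over which $\ov X$, its polarization, $D$, $C$ and the residues attached to $\chi$ are defined. Then $\MDol(U)_\chi$ is defined over $k_0$. The group $\Aut(\C/k_0)$ acts on filtered Higgs bundles, the weights being left unchanged, and it preserves polystability and characteristic numbers. So it preserves $\Psi(N_\chi)$. The orbit of a point is the set of all $k_0$-generic points of its Zariski closure over $k_0$, and it is dense in this closure. As $\Psi(N_\chi)$ is closed by Proposition \ref{P:homeo}, it is a union of closed subvarieties defined over $k_0$. There are only countably many of these.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:main3}]
By Lemma \ref{L:alg} and Theorem \ref{T:rank}, every $\rho$ outside a meagre subset of $Z$ satisfies $\dim_\Q\Gamma(\theta_{\rho|U})\geq\dim Z$ and lies on no other component of $\MB(X,r)$. Let $Z'$ be the Zariski closure of the twistor line of such a point. It is irreducible and contains $\rho$, so $Z'\subset Z$.

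The connections $\nabla_z$ come from a flat $z$-connection on $X\times\C$ with Higgs field $\theta_\rho$: the holomorphic structure is $(\nabla^u)^{0,1}+z\theta_\rho^\dagger$, and $\DD=z(\nabla^u)^{1,0}+\theta_\rho$. Lemma \ref{L:curve} and Theorem \ref{th:main2} thus give
\[
\dim Z\leq\dim_\Q\Gamma(\theta_{\rho|U})\leq\dim_\Q\Gamma(\theta_\rho)\leq\dim Z'\leq\dim Z.
\]
All these numbers are equal, and $Z'=Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
Assertion \eqref{C:main1} is immediate from Theorem \ref{th:main}.

For \eqref{C:main2}, let $N\subset\MB(X,r)$ be a jump locus. It is a closed subvariety. The cohomology of a semisimple local system has the same dimension as the Dolbeault cohomology of the associated Higgs bundle \cite[\S2]{Simpson92}. The latter dimension is invariant under $\Aut(\C/k_0)$, so $N$ satisfies \eqref{eq:alg} by the proof of Lemma \ref{L:alg}. It is also unchanged when the Higgs field is rescaled. For $|z|=1$, the representation $\rho_z$ corresponds to the Higgs field $z^{-1}\theta_\rho$. Hence the twistor line of a point of $N$ lies in $N$ for $|z|=1$, and thus for all $z$. The previous proof now applies to the components of $N$.

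For \eqref{C:main3}, let $V\subset Z_\dR$ be a nonempty affine open set, and let $\sum_ib_i\otimes f_i$ be a regular function on $V\times Z$ which vanishes on the graph, the $f_i$ being linearly independent. Choose $\rho$ as in Theorems \ref{th:main} and \ref{th:main3}, with $\nabla_1\in V$. The $z$-connection $\DD$ defines a holomorphic map from $\C$ to Simpson's moduli space of $z$-connections, whose part over $\C^*$ is algebraically the product of $\C^*$ by the moduli space of flat connections \cite{Simpson97}. So the functions $z\mapsto b_i(\nabla_z)$ are meromorphic on $\C$. By Theorem \ref{th:main2}, the image of the domain $\C(\{z\})\otimes_\C\C[Z]$ under evaluation along the twistor line has transcendence degree $\dim Z$ over $\C(\{z\})$, so this evaluation is injective. Therefore $b_i(\nabla_z)$ vanishes identically, and in particular $b_i(\nabla_1)=0$. Such points $\nabla_1$ are dense in $V$, so all the $b_i$ are zero.
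\end{proof}

\end{document}
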